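# Tangles and the complexity of Kazhdan–Lusztig polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the diagram basis of the Temperley–Lieb algebra to identify a family of Kazhdan–Lusztig polynomials of symmetric groups with $q$-analogues of permanents. We deduce that evaluating the Kazhdan–Lusztig polynomial of two permutations at any fixed nonzero algebraic number is #P-hard, and that counting perfect matchings in convex bipartite graphs is #P-complete.

## Introduction

The Kazhdan–Lusztig polynomials $P_{x,w}(q)$ of the symmetric group $S_n$ were defined in [**16**] by a recursion that may visit exponentially many permutations. Explicit rules are known for special $w$, such as Grassmannian permutations [**17**] and 321-hexagon-avoiding permutations [**2**]. Polo [**22**] showed that every polynomial with nonnegative integer coefficients and constant term 1 occurs. These results leave open whether $P_{x,w}$ can be computed from $x$ and $w$ in time polynomial in $n$.

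Green [**10**] showed that the canonical bases of the generalized Temperley–Lieb algebras of types $B$ and $H$ are bases of decorated tangles, extending the type $A$ work of Fan and Green [**8**]. The idea we take from [**10**] is that a basis defined by a bar involution and degree conditions can then be handled by diagrams alone. We need only type $A$, where there are no decorations. There the idea turns certain Kazhdan–Lusztig polynomials into coefficients in the Kauffman bracket of a tangle. At $q=1$ these are, up to sign, the coefficients of the Temperley–Lieb immanants of Rhoades and Skandera [**23**].

We use this description to settle the complexity question. For a fixed algebraic number $\alpha$, computing $P_{x,w}(\alpha)$ is #P-hard unless $\alpha=0$ (Theorem 2.2.1). This remains true when $w$ avoids the pattern 123, and for such $w$ computing $P_{x,w}(1)$ is #P-complete (Theorem 2.2.2). Both statements rest on an exact formula for a family of these polynomials (Theorem 2.1.3).

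We know of no earlier hardness theorem for the Kazhdan–Lusztig polynomial of two explicitly given permutations. The closest results are the following.

- Narayanan [**20**] proved that computing Kostka numbers is #P-complete when the partitions are written in binary. Kostka numbers are values of Kazhdan–Lusztig polynomials [**18**], but the group elements involved are then exponentially long.
- Dittmer and Pak [**6**] proved that computing the size of an interval in the weak order of $S_n$ is #P-complete.
- Jaeger, Vertigan and Welsh [**12**] proved that the Jones polynomial is hard to evaluate at all but finitely many points. A Jones polynomial combines exponentially many of the coefficients studied here, so their theorem does not apply to a single one.

The same argument answers a question about permanents. Diaconis, Graham and Holmes [**5**] studied permutations in which each value is restricted to an interval, that is, perfect matchings of convex bipartite graphs. Counting perfect matchings is #P-complete for the larger class of chordal bipartite graphs [**21**], but the convex case was left open in [**21**] and [**7**]. We show that it is #P-complete (Theorem 2.2.3).

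The proofs use three known devices. The noncommutative state sum in §3 is modelled on Muller's embedding of a skein algebra in a quantum torus [**19**]. In §4 we use the graph polynomial of Alon and Tarsi [**1**], with a change of variables modulo $p$ that also underlies the graph permanent of [**4**]. Recovering a count from differently constructed instances modulo many primes is the method of Brightwell and Winkler [**3**].

## 1. Preliminaries

### 1.1 Tangles

Take a rectangle with $n$ nodes in its north face and $n$ in its south face. Number the nodes $1,\dots,2n$ clockwise, starting at the western end of the north face.

**Definition 1.1.1.** A *chord* is a pair $(a,b)$ of nodes with $a<b$. The chords $(a,c)$ and $(b,d)$ *cross* if $a<b<c<d$. A *matching* is a set of $n$ chords that uses every node, and a *diagram* is a matching in which no two chords cross.

A *layered matching* is a matching with an ordering $(\kappa_1,\dots,\kappa_n)$ of its chords. It determines a tangle: deform the rectangle to a disc, draw the chords straight and in general position, and let $\kappa_i$ pass over $\kappa_j$ whenever $i<j$.

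**Definition 1.1.2.** Let $R=\mathbb Z[\xi,\xi^{-1}]$ and $\delta=-\xi^4-\xi^{-4}$. The *Kauffman bracket* $\langle T\rangle$ of a tangle $T$ is the following $R$-linear combination of diagrams. Suppose that a crossing has ends $a,b,c,d$ in clockwise order, with the strand $ac$ on top. Replace it by $\xi^2$ times the smoothing $ad,bc$ plus $\xi^{-2}$ times the smoothing $ab,cd$. Do this at every crossing, and replace each closed loop by the scalar $\delta$.

The bracket is invariant under Reidemeister moves of types II and III [**15**].

**Lemma 1.1.3.** *Brackets of layered matchings have the following properties.*

(i) *Interchanging two consecutive chords that do not cross leaves the bracket unchanged.*

(ii) *If $a<b<c<d$, then*
$$\langle\dots,(a,c),(b,d),\dots\rangle=\xi^2\langle\dots,(a,d),(b,c),\dots\rangle+\xi^{-2}\langle\dots,(a,b),(c,d),\dots\rangle .$$
*If the two chords on the left are in the other order, the same holds with $\xi$ inverted.*

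(iii) *Rules* (i) *and* (ii) *suffice to expand any layered matching in diagrams, using* (ii) *at most $\binom n2$ times along each branch of the expansion.*

*Proof.* In (i) the tangle does not change. For (ii), smooth the crossing of the two chords. The new arcs lie below all earlier chords and above all later ones, so moves of types II and III straighten them.

For (iii), choose a crossing pair $\kappa_i,\kappa_j$ with $j-i>0$ minimal. No chord between them in the ordering crosses $\kappa_i$, so (i) makes them consecutive, and we apply (ii).

Now consider any other chord. If it separates $a,b,c,d$ into two pairs, it crosses both old chords. Otherwise it crosses equally many old and new chords. Hence each of the two terms has fewer crossing pairs than the original. ∎

### 1.2 Canonical bases

Put $v=-\xi^{-4}$ and $q=v^2=\xi^{-8}$, so that $\delta=v+v^{-1}$. Let $\ell$ be the length function of $S_n$ and $w_0$ its longest element. The Hecke algebra of $S_n$ over $R$ has a standard basis $\{\widetilde T_y\}$, with $(\widetilde T_s-v)(\widetilde T_s+v^{-1})=0$ for simple reflections $s$. Its Kazhdan–Lusztig basis is
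$$C'_w=\sum_x v^{\ell(x)-\ell(w)}P_{x,w}(q)\,\widetilde T_x .$$
The polynomial $P_{x,w}$ has constant term 1 if $x\le w$ in the Bruhat order, and is zero otherwise. The inversion formula [**16**, Theorem 3.1] is equivalent to
$$\widetilde T_y=\sum_z(-v^{-1})^{\ell(y)-\ell(z)}P_{w_0y,\,w_0z}(q)\,C'_z. \tag{1}$$

The Temperley–Lieb algebra has the diagrams as an $R$-basis. They are multiplied by placing the left factor above the right one and replacing loops by $\delta$. Let $U_i$ be the diagram that joins the $i$th and $(i+1)$st nodes from the west in each face and is otherwise vertical. There is a homomorphism $\theta$ from the Hecke algebra with $\theta(\widetilde T_{s_i})=U_i-v^{-1}$.

If $z$ avoids 321, the product of the $U_i$ along any reduced expression for $z$ is a diagram $D_z$. The map $z\mapsto D_z$ is a bijection from the 321-avoiding permutations to the diagrams.

**Theorem 1.2.1 (Fan–Green).** *We have $\theta(C'_z)=D_z$ if $z$ avoids 321, and $\theta(C'_z)=0$ otherwise.*

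*Proof.* See [**8**, Theorem 3.8.2]. ∎

For $y\in S_n$, let $M_y$ be the layered matching that joins the $j$th south node from the west to the north node $y(j)$, with the chords ordered by their north nodes.

**Corollary 1.2.2.** *If $z$ avoids 321, the coefficient of $D_z$ in $\langle M_y\rangle$ is*
$$\xi^{2\ell(y)-4\ell(z)}P_{w_0y,\,w_0z}(q).$$

*Proof.* The element $\theta(\widetilde T_{s_i})=\xi^4+U_i$ is $\xi^2$ times the bracket of a single crossing in which the strand from the north-west is on top. Stack these crossings along a reduced expression for $y$. Two strands cross at most once, so the one with the smaller north node is on top. The resulting tangle is $M_y$ up to moves of types II and III, and therefore $\theta(\widetilde T_y)=\xi^{2\ell(y)}\langle M_y\rangle$. Now apply $\theta$ to (1), using Theorem 1.2.1 and $-v^{-1}=\xi^4$. ∎

Note that $z$ avoids 321 if and only if $w_0z$ avoids 123.

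**Remark 1.2.3.** We can recover $z$ from $D_z$ in polynomial time. The length $\ell(z)$ is half the number of intersections of the arcs of $D_z$, drawn minimally, with the $n-1$ vertical lines separating the nodes [**9**, §4]. If $z\ne1$, then $D_z$ contains a chord $(i,i+1)$ in the north face, and $s_iz<z$. There are $O(n)$ diagrams $D'$ with $U_iD'=D_z$, and $D_{s_iz}$ is the one of length $\ell(z)-1$. Repeating this step produces a reduced expression for $z$.

### 1.3 Counting problems

A function is in #P if it counts the accepting paths of a nondeterministic polynomial-time machine. A problem is *#P-hard* if every function in #P can be computed in polynomial time with an oracle for it. It is *#P-complete* if it is #P-hard and lies in #P.

Permutations are input in one-line notation. For a fixed algebraic number $\alpha$, elements of $\mathbb Q(\alpha)$ are output by their rational coordinates in the power basis.

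**Theorem 1.3.1 (Valiant [24]).** *Computing the number $\operatorname{per}(G)$ of perfect matchings of a bipartite graph $G$ is #P-complete.*

## 2. Main results

### 2.1 Interval systems

**Definition 2.1.1.** An *interval system* $J$ consists of positive integers $m_1,\dots,m_r$ with sum $k$, and $k$ intervals $I_i=[a_i,b_i]\subseteq\{1,\dots,r\}$. We require that $a_1\le\dots\le a_k$ and that the intervals have a common element.

An *assignment* is a function $\sigma$ on $\{1,\dots,k\}$ that satisfies $\sigma(i)\in I_i$ for all $i$ and takes each value $l$ exactly $m_l$ times. We set
$$\operatorname{inv}(\sigma)=\#\{(i,j):\ i<j,\ \ \sigma(j)<\sigma(i)\le b_j\},\qquad Z_J(q)=\sum_\sigma q^{\operatorname{inv}(\sigma)} .$$

Thus $Z_J(1)$ is the coefficient of $t_1^{m_1}\cdots t_r^{m_r}$ in $\prod_i(t_{a_i}+\dots+t_{b_i})$. If every $m_l$ is 1, it is the permanent of the matrix whose rows are the indicator vectors of the intervals.

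**Example 2.1.2.** If $m_1=m_2=1$ and $I_1=I_2=[1,2]$, then $Z_J=1+q$. If $m_1=m_2=m_3=1$ and the intervals are $[1,2],[1,3],[2,3]$, then $Z_J=1+2q$.

**Theorem 2.1.3.** *Given an interval system $J$, one can construct in polynomial time permutations $x,w\in S_{kr}$ such that $w$ avoids 123 and*
$$P_{x,w}(q)=Z_J(q).$$

### 2.2 Complexity

**Theorem 2.2.1.** *Fix an algebraic number $\alpha$. If $\alpha=0$, then $P_{x,w}(\alpha)$ can be computed from $x,w\in S_n$ in polynomial time. If $\alpha\ne0$, computing it is #P-hard, even when $w$ avoids 123.*

In particular, there is no polynomial-time algorithm for the Kazhdan–Lusztig polynomials of symmetric groups unless every function in #P is computable in polynomial time.

These polynomials do not change on passing to a standard parabolic subgroup. The hardness statement therefore also holds for the series $B_n$, $D_n$ and $H_n$ and for the classical affine series. The case $\alpha=1$ shows that composition multiplicities of Verma modules for $\mathfrak{sl}_n$ are #P-hard to compute, by the Kazhdan–Lusztig conjecture (proved by Beilinson–Bernstein and Brylinski–Kashiwara).

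**Theorem 2.2.2.** *When $w$ is required to avoid 123, the following functions are #P-complete:*

(i) *$(x,w)\mapsto P_{x,w}(1)$;*

(ii) *$(x,w,i)\mapsto$ the coefficient of $q^i$ in $P_{x,w}$.*

A bipartite graph is *convex* if one vertex class can be ordered so that the neighbours of each vertex in the other class form an interval.

**Theorem 2.2.3.** *Counting perfect matchings is #P-complete for convex bipartite graphs, and also for interval graphs.*

## 3. Combinatorial construction of the polynomials

In §3 we prove Theorem 2.1.3. Corollary 1.2.2 reduces the task to computing one coefficient of a bracket. We do this with a state sum that vanishes on all diagrams but one.

### 3.1 Markings

**Definition 3.1.1.** The *gaps* are the half-integers $\frac32,\frac52,\dots,2n-\frac12$. The chord $(a,b)$ *covers* the gap $g$ if $a<g<b$.

Let $\Lambda$ be the free abelian group on symbols $\varepsilon_p$, where $p$ is a node or a gap. Let $\omega$ be the skew-symmetric form on $\Lambda$ with $\omega(\varepsilon_p,\varepsilon_{p'})=\operatorname{sgn}(p'-p)$. Let $\mathcal T$ be the $R$-algebra with basis $\{X^u:u\in\Lambda\}$ and product
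$$X^uX^{u'}=\xi^{\omega(u,u')}X^{u+u'}.$$
For a chord $\kappa=(a,b)$ and a gap $g$ that it covers, put
$$u(\kappa,g)=\varepsilon_a+\varepsilon_b-2\varepsilon_g,\qquad Y_\kappa=Y_{ab}=\sum_{a<g<b}X^{u(\kappa,g)} .$$
For a layered matching $M=(\kappa_1,\dots,\kappa_n)$, put $Y_M=Y_{\kappa_1}\cdots Y_{\kappa_n}$.

**Lemma 3.1.2.** *Let $a<b<c<d$ be nodes.*

(i) *$Y_{ab}$ commutes with $Y_{cd}$, and $Y_{ad}$ commutes with $Y_{bc}$.*

(ii) *We have $Y_{ac}Y_{bd}=\xi^2Y_{ad}Y_{bc}+\xi^{-2}Y_{ab}Y_{cd}$. The same formula with $\xi$ inverted holds for $Y_{bd}Y_{ac}$.*

*Proof.* Suppose that $\kappa$ covers $h$ and that $p$ is not an end of $\kappa$. By definition, $\omega(\varepsilon_p,u(\kappa,h))$ equals $-2\operatorname{sgn}(h-p)$ if $p$ lies between the ends of $\kappa$, and is 0 otherwise.

Let $G_1,G_2,G_3$ be the sets of gaps covered by $(a,b)$, $(b,c)$, $(c,d)$ respectively. Each term in the products below is a power of $\xi$ times
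$$X^{\varepsilon_a+\varepsilon_b+\varepsilon_c+\varepsilon_d-2\varepsilon_g-2\varepsilon_h},$$
where $g$ is the gap chosen in the first factor and $h$ is the gap chosen in the second. The first paragraph gives these exponents.

| Product | Range of $(g,h)$ | Exponent of $\xi$ |
|---|---|---|
| $Y_{ab}Y_{cd}$ | $G_1\times G_3$ | $0$ |
| $Y_{ad}Y_{bc}$ | $G_1\times G_2$ or $G_3\times G_2$ | $0$ |
| $Y_{ad}Y_{bc}$ | $G_2\times G_2$ | $4\operatorname{sgn}(h-g)$ |
| $Y_{ac}Y_{bd}$ | $G_1\times G_3$ | $-2$ |
| $Y_{ac}Y_{bd}$ | $G_1\times G_2$ or $G_2\times G_3$ | $2$ |
| $Y_{ac}Y_{bd}$ | $G_2\times G_2$ | $2+4\operatorname{sgn}(h-g)$ |

Reversing a product negates every exponent. This does not change the first two products, because we may interchange $g$ and $h$ in $G_2\times G_2$. This proves (i). Comparing the third product with the first two gives the first formula in (ii), and reversing it gives the second. ∎

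By part (i), $Y_D$ is well defined for a diagram $D$, without any choice of ordering.

**Proposition 3.1.3.** *If $M$ is a layered matching and $\langle M\rangle=\sum_D\lambda_DD$, then $Y_M=\sum_D\lambda_DY_D$.*

*Proof.* By Lemma 3.1.2, the elements $Y_M$ satisfy rules (i) and (ii) of Lemma 1.1.3. Apply the expansion of Lemma 1.1.3 (iii) to $\langle M\rangle$ and $Y_M$ simultaneously. ∎

**Definition 3.1.4.** A *marking* of a layered matching $M=(\kappa_1,\dots,\kappa_n)$ is a sequence $\mathbf g=(g_1,\dots,g_n)$ of gaps such that $\kappa_i$ covers $g_i$ for each $i$. Its *content* is the multiset $\{g_1,\dots,g_n\}$, and its *weight* is
$$\Omega(\mathbf g)=\sum_{i<j}\omega\big(u(\kappa_i,g_i),u(\kappa_j,g_j)\big).$$

For a multiset $\Gamma$ of $n$ gaps, let $\pi_\Gamma:\mathcal T\to R$ extract the coefficient of $X^u$, where $u=\sum_{p=1}^{2n}\varepsilon_p-2\sum_{g\in\Gamma}\varepsilon_g$. Multiplying out $Y_M$ gives
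$$\pi_\Gamma(Y_M)=\sum_{\mathbf g}\xi^{\Omega(\mathbf g)}, \tag{2}$$
where the sum is over the markings of $M$ with content $\Gamma$.

**Lemma 3.1.5.** *Write the chords of $M_y$ as $\kappa_i=(i,\beta_i)$, where $1\le i\le n<\beta_i$. Every marking $\mathbf g$ of $M_y$ satisfies*
$$\Omega(\mathbf g)=C-8\cdot\#\{(i,j):\ i<j,\ \ g_j<g_i<\beta_j\},$$
*where $C$ depends only on $y$ and the content of $\mathbf g$.*

*Proof.* Write $[S]$ for 1 if the statement $S$ holds and for 0 otherwise. For $i<j$, bilinearity shows that the corresponding term of $\Omega$ is
$$2[\beta_i<\beta_j]-4[g_j>\beta_i]-4[g_i<j]+4[g_i>\beta_j]+4\operatorname{sgn}(g_j-g_i).$$
Since $g_j<\beta_j$, we have
$$\operatorname{sgn}(g_j-g_i)=[g_i\ne g_j]-2[g_j<g_i<\beta_j]-2[g_i>\beta_j].$$
The term therefore equals
$$2[\beta_i<\beta_j]+4[g_i\ne g_j]-4[g_i<j]-4\big([g_j>\beta_i]+[g_i>\beta_j]\big)-8[g_j<g_i<\beta_j].$$

Now sum over $i<j$. The first summand contributes a number depending only on $y$, and the second a number depending only on the content. Because $i<g_i<\beta_i$, we also have
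$$\sum_{i<j}[g_i<j]=\sum_i\#\{\text{north nodes greater than }g_i\}$$
and
$$\sum_{i<j}\big([g_j>\beta_i]+[g_i>\beta_j]\big)=\sum_i\#\{\text{south nodes less than }g_i\}.$$
Both of these depend only on the content. ∎

### 3.2 The two tangles of an interval system

Fix an interval system $J$, let $s$ be a common element of its intervals, and put $n=kr$.

**Definition 3.2.1.** Divide the nodes $1,\dots,2n$ into consecutive blocks
$$F,\ V_0,\ V_1,\ \dots,\ V_r,\ F',$$
where $|F|=k(r-s)$, $|F'|=k(s-1)$ and $|V_l|=k$ for every $l$. The north face then consists of $F,V_0,\dots,V_{s-1}$, and the south face consists of $V_s,\dots,V_r,F'$.

Let $\gamma_0,\dots,\gamma_{r+1}$ be the gaps between consecutive blocks, so that $\gamma_l$ lies between $V_{l-1}$ and $V_l$ for $1\le l\le r$. Let $\Gamma$ be the multiset that contains $\gamma_0$ with multiplicity $|F|$, each such $\gamma_l$ with multiplicity $m_l$, and $\gamma_{r+1}$ with multiplicity $|F'|$. If $F$ or $F'$ is empty, the corresponding gap is omitted.

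We define two matchings.

(i) For each interval $I_i$, join a node of $V_{a_i-1}$ to a node of $V_{b_i}$. Use distinct nodes, and choose the north nodes to increase with $i$. This leaves $|F'|$ unused nodes in $V_0\cup\dots\cup V_{s-1}$, which we join to $F'$ in any order. It also leaves $|F|$ unused nodes in $V_s\cup\dots\cup V_r$, which we join to $F$ in any order. Every chord joins the two faces, so this matching is $M_y$ for some $y\in S_n$.

(ii) For $1\le l\le r$, join the last $m_l$ nodes of $V_{l-1}$ to the first $m_l$ nodes of $V_l$ by nested chords. This is possible because $m_l+m_{l+1}\le k$. There remain $|F|+|F'|$ unused nodes in $V_0\cup\dots\cup V_r$. Join the first $|F|$ of them to $F$, and the others to $F'$, by nested chords. This matching is a diagram, which we write as $D_z$.

**Example 3.2.2.** Take the first system of Example 2.1.2, with $s=1$. The blocks are $F=\{1,2\}$, $V_0=\{3,4\}$, $V_1=\{5,6\}$ and $V_2=\{7,8\}$. In (i) we may take the chords $(1,5),(2,6),(3,7),(4,8)$, so that $y=w_0$. In (ii) we obtain $(1,8),(2,3),(4,5),(6,7)$, so that $z=s_2$. The pair $(w_0y,w_0z)$ is $(1234,4231)$, whose Kazhdan–Lusztig polynomial is indeed $1+q$.

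**Lemma 3.2.3.** *In any marking with content $\Gamma$ of any matching, the chords meeting $F$ are exactly those marked at $\gamma_0$. The chords meeting $F'$ are exactly those marked at $\gamma_{r+1}$.*

*Proof.* A chord covers $\gamma_0$ only if it has exactly one end in $F$. Since $|F|$ chords are marked at $\gamma_0$, they use all the nodes of $F$. The argument for $F'$ is the same. ∎

**Lemma 3.2.4.** *The diagram $D_z$ has exactly one marking with content $\Gamma$, and every other diagram has none.*

*Proof.* Let $D$ be a diagram with such a marking. Call a chord *inner* if it meets neither $F$ nor $F'$. By Lemma 3.2.3, the inner chords are the ones marked at $\gamma_1,\dots,\gamma_r$, and no chord joins $F$ to $F'$.

No chord has both ends in one block, since it would cover no element of $\Gamma$. Call an inner chord *short* if it joins consecutive blocks, and let $n_l$ be the number of short chords covering $\gamma_l$. These must all be marked at $\gamma_l$, so $n_l\le m_l$.

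Suppose that some inner chord $\kappa$ joins $V_i$ to $V_j$ with $j-i\ge2$, and choose it with $j-i$ minimal. As $D$ has no crossings, minimality forces every node of $V_l$, for $i<l<j$, to lie on a short chord. Hence
$$k=n_l+n_{l+1}\le m_l+m_{l+1}\le k\qquad(i<l<j).$$
It follows that $n_l=m_l$ for $i<l\le j$. The short chords then use all the available marks at the gaps covered by $\kappa$, which is a contradiction.

Thus every inner chord is short, and $n_l=m_l$ for all $l$. Since there are no crossings, the short chords covering $\gamma_l$ are nested around $\gamma_l$ as in Definition 3.2.1 (ii). The remaining nodes can be joined to $F$ and $F'$ without crossings in only one way. So $D=D_z$, and every mark is forced. Conversely, these forced marks do give a marking of $D_z$ with content $\Gamma$. ∎

### 3.3 Agreement with the Kazhdan–Lusztig polynomial

*Proof of Theorem 2.1.3.* Put $x=w_0y$ and $w=w_0z$, with $y$ and $z$ as in Definition 3.2.1. Then $w$ avoids 123. By Remark 1.2.3, both permutations can be found in polynomial time.

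By Lemma 3.2.4 and (2), $\pi_\Gamma(Y_D)$ is a power of $\xi$ if $D=D_z$ and is zero for every other diagram. Proposition 3.1.3 and Corollary 1.2.2 now show that $\pi_\Gamma(Y_{M_y})$ is a power of $\xi$ times $P_{x,w}(q)$.

We compute the same element from (2). The chord of $M_y$ attached to $I_i$ covers $\gamma_l$ if and only if $l\in I_i$. By Lemma 3.2.3, the markings of $M_y$ with content $\Gamma$ therefore correspond to the assignments $\sigma$ of $J$, with that chord marked at $\gamma_{\sigma(i)}$.

Consider a pair of chords $\kappa_i,\kappa_j$ with $i<j$ and $g_j<g_i<\beta_j$, as counted in Lemma 3.1.5. Neither chord meets $F$ or $F'$, for the following reasons.

- The chord $\kappa_i$ does not meet $F$, since $\gamma_0$ is the least element of $\Gamma$.
- Hence the later chord $\kappa_j$ does not meet $F$ either.
- The chord $\kappa_j$ does not meet $F'$, since $\gamma_{r+1}$ is the greatest element of $\Gamma$.
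- Hence $g_i<\beta_j<\gamma_{r+1}$, so $\kappa_i$ does not meet $F'$.

Both chords are thus attached to intervals, and for such chords the condition is the one defining $\operatorname{inv}(\sigma)$. Since $\xi^{-8}=q$, we conclude that $\pi_\Gamma(Y_{M_y})$ is a power of $\xi$ times $Z_J(q)$.

So $P_{x,w}$ and $Z_J$ agree up to a power of $\xi$. If they are nonzero, then $P_{x,w}$ has constant term 1, and it remains to show that $Z_J(0)\ne0$.

Choose an assignment $\sigma$ that maximizes $\sum_i i\,\sigma(i)$. Suppose that $i<j$ and $\sigma(j)<\sigma(i)\le b_j$. As $a_i\le a_j$, interchanging the values $\sigma(i)$ and $\sigma(j)$ gives another assignment, with a larger sum. This is impossible, so $\operatorname{inv}(\sigma)=0$. ∎

## 4. Properties of the polynomials at $q=1$

In §4 we compare $Z_J(1)$ with the permanent of an arbitrary bipartite graph. This proves Theorems 2.2.2 and 2.2.3.

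### 4.1 A congruence

**Lemma 4.1.1.** *Let $Q$ be a power of a prime $p$, and let $f\in\mathbb Z[t_1,\dots,t_r]$ be homogeneous of degree $r(Q-1)$. Put $\tau_l=t_1+\dots+t_l$. The coefficient of $\prod_lt_l^{Q-1}$ in $f$ is congruent modulo $p$ to the coefficient of $\prod_l\tau_l^{Q-1}$ in $f$, written as a polynomial in the $\tau_l$.*

*Proof.* The sum of $t^e$ over $t\in\mathbb F_Q$ is $-1$ if $e$ is a positive multiple of $Q-1$, and is 0 otherwise. Among the monomials of degree $r(Q-1)$, only $\prod_lt_l^{Q-1}$ therefore has nonzero sum over $\mathbb F_Q^r$. So the sum of $f$ over $\mathbb F_Q^r$ is $(-1)^r$ times the first coefficient. The substitution $t\mapsto\tau$ is a linear bijection of $\mathbb F_Q^r$, so the same sum is $(-1)^r$ times the second coefficient. ∎

**Proposition 4.1.2.** *Let $G$ be a bipartite graph with $d$ vertices in each class, and let $Q>d$ be a power of an odd prime $p$. In time polynomial in $d$ and $Q$, one can construct an interval system $J$ with $r=2d+1$ and $m_1=\dots=m_r=Q-1$ such that*
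$$Z_J(1)\equiv\operatorname{per}(G)\pmod p .$$

*Proof.* Let the vertex classes be $\{1,\dots,d\}$ and $\{d+1,\dots,2d\}$. With $\tau_l$ as above and $\tau_0=0$, set
$$f=\tau_r^{\,Q-1}\ \prod_{i=1}^d(\tau_r-\tau_i)^{Q-2}\ \prod_{j=d+1}^{2d}\tau_j^{\,Q-\deg j}\ \prod_{\substack{ij\in E(G)\\ i<j}}(\tau_j-\tau_i).$$
The number of linear factors is
$$(Q-1)+d(Q-2)+(dQ-|E(G)|)+|E(G)|=r(Q-1).$$
Each factor has the form $\tau_j-\tau_i=t_{i+1}+\dots+t_j$ with $0\le i\le d<j\le r$. The corresponding intervals $[i+1,j]$ all contain $d+1$. Sorted by their left ends, they form an interval system $J$ with every $m_l=Q-1$, and $Z_J(1)$ is the coefficient of $\prod_lt_l^{Q-1}$ in $f$.

By Lemma 4.1.1, it suffices to find the coefficient of $\prod_l\tau_l^{Q-1}$. The first factor of $f$ already supplies the full power of $\tau_r$. We must therefore take $(-\tau_i)^{Q-2}$ from each $(\tau_r-\tau_i)^{Q-2}$.

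It remains to extract
$$\prod_{i\le d}\tau_i\ \prod_{d<j\le2d}\tau_j^{\deg j-1}$$
from the product over the edges. The edges from which we take $-\tau_i$ must then meet every vertex exactly once, so they form a perfect matching. Each perfect matching contributes $(-1)^{d(Q-2)+d}$, which is 1 because $Q$ is odd. ∎

**Corollary 4.1.3.** *Computing $Z_J(1)$ from an interval system $J$ is #P-hard.*

*Proof.* Apply Proposition 4.1.2 with $Q=p$ running through the first $d$ odd primes greater than $d$. These primes are bounded by a polynomial in $d$, and their product exceeds $d!\ge\operatorname{per}(G)$. The Chinese remainder theorem recovers $\operatorname{per}(G)$, and Theorem 1.3.1 applies. ∎

### 4.2 Completeness

*Proof of Theorem 2.2.2.* Function (i) is #P-hard by Theorem 2.1.3 and Corollary 4.1.3. It is a sum of at most $n^2$ values of function (ii), which is therefore also #P-hard.

For membership in #P, put $y=w_0x$ and $z=w_0w$. Apply the procedure of Lemma 1.1.3 (iii) to $M_y$, with a fixed rule for choosing the crossing pair. At each use of rule (ii), choose one of the two terms nondeterministically and record its power of $\xi$. Each branch ends in polynomial time with a power of $\xi$ times a diagram.

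By Corollary 1.2.2, the number of branches ending in $D_z$ is $P_{x,w}(1)$. The number ending in $\xi^{2\ell(y)-4\ell(z)-8i}D_z$ is the coefficient of $q^i$. ∎

*Proof of Theorem 2.2.3.* Both problems lie in #P. Take $J$ from Proposition 4.1.2 with $Q=p$. Form a bipartite graph whose first class consists of the $k$ intervals and whose second class consists of $p-1$ copies of each of $1,\dots,r$. Join each interval to the copies of its elements.

This graph is convex, and it has $((p-1)!)^rZ_J(1)$ perfect matchings. By Wilson's theorem this number is congruent to $-\operatorname{per}(G)$ modulo $p$. We conclude as in Corollary 4.1.3.

The intervals have a common element, so joining every two of them produces an interval graph. The $k$ vertices of the second class remain pairwise nonadjacent, and a perfect matching must pair them with the $k$ intervals. The number of perfect matchings is therefore unchanged. ∎

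**Remark 4.2.1.** We may also fix an odd prime $p$ and take $Q$ to be its least power exceeding $d$. This shows that computing $P_{x,w}(1)$ modulo $p$ is at least as hard as computing permanents modulo $p$.

## 5. Other values of $q$

We now prove Theorem 2.2.1, by recovering $Z_J(1)$ from the value at $\alpha$ of the polynomial of a larger interval system.

### 5.1 Roots of unity

Let $J^{(L)}$ be obtained from $J$ by replacing each interval with a group of $L$ consecutive copies, and each $m_l$ with $Lm_l$. Let $\Phi_L$ be the $L$th cyclotomic polynomial. The next lemma is a congruence of $q$-Lucas type.

**Lemma 5.1.1.** *We have $Z_{J^{(L)}}(q)\equiv Z_J(1)\pmod{\Phi_L(q)}$ in $\mathbb Z[q]$.*

*Proof.* Sort the assignments of $J^{(L)}$ into classes according to the multiset of values taken on each group. The contribution to $\operatorname{inv}$ from pairs in different groups is constant on each class. Within one group, $\operatorname{inv}$ counts ordinary inversions.

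The sum over a class is therefore a power of $q$ times a product of $q$-multinomial coefficients, one for each group. Each has the form
$$\frac{[L]_q!}{\prod_l[k_l]_q!},\qquad\sum_lk_l=L,$$
and is divisible by $\Phi_L$ unless some $k_l$ equals $L$.

Modulo $\Phi_L$, only the assignments that are constant on every group remain. These correspond to the assignments $\sigma$ of $J$, and each contributes $q^{L^2\operatorname{inv}(\sigma)}\equiv1$. ∎

### 5.2 Algebraic numbers

Let $\alpha$ be a nonzero algebraic number that is not a root of unity. Let $\varphi\in\mathbb Z[q]$ be its primitive minimal polynomial, with degree $\nu$, leading coefficient $c_0$ and complex roots $\alpha_1,\dots,\alpha_\nu$. By Kronecker's theorem,
$$\rho=|c_0|\prod_i\max(1,|\alpha_i|)>1 .$$
For $h\ge1$, let $\chi_h$ be the additive order of 1 in the ring $A_h=\mathbb Z[q]/(\varphi,\,q^h+1)$.

**Lemma 5.2.1.** *Among any $\nu+1$ consecutive, sufficiently large powers of 2, there is an $h$ with $\chi_h\ge2^{-\nu}\rho^{h/\nu}$.*

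*Proof.* The order of $A_h$ is the absolute value of the determinant of multiplication by $\varphi$ on $\mathbb Z[q]/(q^h+1)$. Thus
$$|A_h|=|c_0|^h\prod_i|\alpha_i^h+1| .$$
We claim that one of the given values of $h$ satisfies
$$|\alpha_i^h+1|\ge2^{-\nu}\max(1,|\alpha_i|)^h\qquad\text{for all }i. \tag{3}$$

If $|\alpha_i|\ne1$, the inequality holds for all large $h$. Suppose that $|\alpha_i|=1$ and that it fails for $h$. Then for $1\le j\le\nu$,
$$|\alpha_i^{2^jh}-1|\le2^j|\alpha_i^h+1|<1,$$
so it holds for $2^jh$. Each root therefore excludes at most one of the $\nu+1$ values, which proves the claim. For an $h$ satisfying (3), we have $|A_h|\ge2^{-\nu^2}\rho^h$.

Since $\varphi$ is primitive, $A_h/pA_h$ has dimension at most $\nu$ over $\mathbb F_p$ for every prime $p$. The finite abelian group $A_h$ is therefore generated by $\nu$ elements. Each of these is killed by $\chi_h$, so $\chi_h^{\,\nu}\ge|A_h|$. ∎

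*Proof of Theorem 2.2.1.* The number $P_{x,w}(0)$ records whether $x\le w$, which the tableau criterion decides in polynomial time.

Let $\alpha\ne0$. By Theorem 2.1.3, an oracle for $P_{x,w}(\alpha)$ with $w$ avoiding 123 supplies $Z_{J'}(\alpha)$ for any interval system $J'$. By Corollary 4.1.3, it suffices to compute $Z_J(1)$ using this oracle.

If $\alpha$ is a root of unity of order $L$, then $Z_J(1)=Z_{J^{(L)}}(\alpha)$ by Lemma 5.1.1.

Otherwise, note that $0\le Z_J(1)\le r^k$. Smith normal forms can be computed, and linear Diophantine systems solved, in polynomial time [**14**]. In particular, $\chi_h$ can be computed in time polynomial in $h$. By Lemma 5.2.1 we can find a power of two $h=O(1+k\log r)$ with $\chi_h>r^k$.

Put $L=2h$, so that $\Phi_L=q^h+1$, and obtain $Z_{J^{(L)}}(\alpha)$ from the oracle. Consider the equation
$$c+(\alpha^h+1)\,g(\alpha)=Z_{J^{(L)}}(\alpha),$$
where the unknowns are an integer $c$ and a polynomial $g\in\mathbb Z[q]$ of degree at most $(Lk)^2$. In the power basis of $\mathbb Q(\alpha)$, this is a linear Diophantine system of polynomial size. By Lemma 5.1.1 it has a solution $(c,g)$ with $c=Z_J(1)$.

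Compute any solution $(c',g')$. The integer polynomial $c-c'+(q^h+1)(g-g')$ vanishes at $\alpha$, so Gauss's lemma shows that it is a multiple of $\varphi$ in $\mathbb Z[q]$. Hence $c-c'$ is zero in $A_h$, that is, $c\equiv c'\pmod{\chi_h}$. Since $0\le c<\chi_h$, the number $Z_J(1)$ is the least nonnegative residue of $c'$ modulo $\chi_h$. ∎

### 5.3 Concluding remarks

Our theorems concern exact computation. The numbers $Z_J(1)$ are permanents divided by known factorials, so they can be approximated in randomized polynomial time [**13**]. The construction therefore gives no hardness of approximation.

Nor does it reach the coefficients $\mu(x,w)$ of $q^{(\ell(w)-\ell(x)-1)/2}$ in $P_{x,w}$, which define the $W$-graph. If $w$ avoids 123, then $\mu(x,w)=\mu(w_0w,w_0x)$ is 0 or 1 by [**11**]. We do not know the answer to the following.

**Question 5.3.1.** Is computing $\mu(x,w)$ for arbitrary $x,w\in S_n$ #P-hard?
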